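# Optimal test sets and a universal form of the local Borg–Marchenko theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Borg–Marchenko theorem says that two Schrödinger potentials agree on $[0,a]$ if their Weyl functions differ by $O(e^{-2a\operatorname{Im}\sqrt z})$ along a ray. We improve it in two ways. First, we give a necessary and sufficient geometric condition for a set to be able to replace the ray, for scalar and matrix potentials. Second, we prove a local uniqueness theorem that holds at every point of every $2\times2$ canonical system, including systems of exponential type zero. Its rate is sharp and involves only one of the two systems.

## 1. Introduction and results

For $z\in\mathbb C\setminus[0,\infty)$, let $\sqrt z$ be the root in the upper half-plane $\mathbb C_+$. Let $q_1,q_2$ be self-adjoint matrix potentials of the same size, integrable on each $[0,R]$. Let $L_j=-d^2/dx^2+q_j$ be self-adjoint on $[0,\infty)$, with a Dirichlet condition at $0$ and, if needed, a boundary condition at $\infty$. Let $M_j$ be its Weyl function.

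**Theorem 0** (Simon [Si], Gesztesy–Simon [GS1]; in this form [GS2, Theorems 1.1 and 3.1]). *Let $a>0$ and $0<\varepsilon<\pi/2$. If $\|M_1(z)-M_2(z)\|=O(e^{-2a\operatorname{Im}\sqrt z})$ along the ray $\arg z=\pi-\varepsilon$, then $q_1=q_2$ a.e. on $[0,a]$.*

### 1.1. Previous results

The strongest results I know of are the following.

*Where the estimate is assumed.* Bennewitz [Be] allows any non-real ray. The extensions to matrix, Dirac, complex, singular and distributional coefficients [GKM, CG, BPW, KST, ET, EGNT] also assume the estimate along rays. For decaying potentials, Daudé, Kamran and Nicoleau [DKN, §3], extending a lemma of Horváth [Ho2], need it only at points $-\kappa_j^2$ with $\kappa_j=cj+O(1)$. Horváth [Ho1] gives necessary and sufficient conditions for a different problem, in which the Weyl functions on a finite interval are exactly equal on a sequence.

*Which equations are covered.* M. Langer and Woracek [LW] treat canonical systems. They show that closeness of order $e^{-2(a-\varepsilon)\operatorname{Im}z}$ along a ray, for every $\varepsilon>0$, is equivalent to agreement of the Hamiltonians up to the first $t$ with $\int_0^t\sqrt{\det H_1}=a$. H. Langer [La, §4] gives a version in terms of Krein's transfer functions. These criteria reach only points $t$ such that $\int_s^t\sqrt{\det H_1}>0$ for all $s<t$.

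### 1.2. The optimal test sets

**Definition.** A set $K\subset\mathbb C_+$ is *thick* if it contains a countable set $\Lambda\subset\{\operatorname{Im}k\ge1\}$ such that

$$\sum_{\lambda\in\Lambda}\frac{\operatorname{Im}\lambda}{|\lambda|^2}=\infty,\tag{1}$$

$$\sup_{\lambda\in\Lambda}\ \frac1{\operatorname{Im}\lambda}\sum_{\mu\in\Lambda\setminus\{\lambda\}}\log^+\frac{\operatorname{Im}\lambda}{2|\lambda-\mu|}<\infty.\tag{2}$$

**Theorem 1.** *Let $E\subset\mathbb C\setminus[0,\infty)$ and $\sqrt E=\{\sqrt z:z\in E\}$.*

**(A)** *Suppose $\sqrt E$ is thick. Suppose also that either $E$ has positive distance from $(-\infty,0]$, or $L_1,L_2$ are bounded below. If, for some $a>0$ and $N\ge0$,*
$$\|M_1(z)-M_2(z)\|=O\big(|z|^Ne^{-2a\operatorname{Im}\sqrt z}\big)\qquad(z\to\infty,\ z\in E),$$
*then $q_1=q_2$ a.e. on $[0,a]$.*

**(B)** *Suppose $\sqrt E$ is not thick. Then there is a smooth real scalar potential $q$, not identically zero on any interval $[0,\varepsilon]$, whose operator is bounded below and whose Weyl function satisfies*
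$$|m(z)-i\sqrt z|\le C_a\,e^{-2a\operatorname{Im}\sqrt z}\qquad\text{for all }z\in E\text{ and all }a>0.$$

Since $i\sqrt z$ is the Weyl function of the zero potential, thickness is necessary and sufficient. For matrix potentials, use $qI$ in (B).

Suppose, for example, that $|k_{n+1}|-|k_n|\ge c>0$. The sum in (2) is then at most
$$2\sum_{j\ge1}\log^+\frac{\operatorname{Im}\lambda}{2cj}\le\frac{\operatorname{Im}\lambda}{c}.$$
Also $\sum|k_n|^{-2}<\infty$, so the points with $\operatorname{Im}k_n<1$ do not matter. Hence $\{k_n\}$ is thick if and only if $\sum\operatorname{Im}k_n/|k_n|^2=\infty$. In particular, every ray in $\mathbb C_+$ is thick, and so is $i\mathbb N$. Here are some consequences.

- The ray in Theorem 0 can be replaced by $\{ip^2:p\text{ prime}\}$, but not by $\{in^{2+\varepsilon}:n\in\mathbb N\}$.
- It can be replaced by the tangential curve $\arg z=1/\log|z|$, $|z|>e$.
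- It cannot be replaced by the whole open region $0<\arg z<(\log|z|)^{-2}$, $|z|>e$ (see the end of §3).

### 1.3. All canonical systems

A *Hamiltonian* is a measurable real $2\times2$ matrix function $H\ge0$ on $[0,\infty)$ with $\operatorname{tr}H=1$. An interval of positive length is *indivisible* if $H$ equals a constant rank-one matrix a.e. on it. The transfer matrix is defined by
$$\partial_tW(t,z)\,J=zW(t,z)H(t),\qquad W(0,z)=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Write $W\star w=(W_{11}w+W_{12})/(W_{21}w+W_{22})$. The Weyl function is $m_H=\lim_{t\to\infty}W(t,\cdot)\star0$.

Let $\mathcal N$ consist of the analytic functions on $\mathbb C_+$ with nonnegative imaginary part, together with the constant $\infty$. By de Branges' theorem [dB, Wi, Re], $H\mapsto m_H$ is a bijection onto $\mathcal N$.

Given Hamiltonians $H_1,H_2$ with Weyl functions $m_1,m_2$, let $W_1$ be the transfer matrix of $H_1$ and put
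$$s_j=\frac{m_j-i}{m_j+i},\qquad \Delta_t(z)=\|W_1(t,z)\|^2\,|s_1(z)-s_2(z)|.$$
The quantity $|s_1-s_2|$ is comparable to the chordal distance between $m_1$ and $m_2$, and is at most $2|m_1-m_2|$.

**Theorem 2.** *Let $H_1,H_2$ be arbitrary Hamiltonians, let $t>0$, and let $\Gamma=\{i,2i,3i,\dots\}$. If $W_1(t,\cdot)$ has order at most $1/2$, then $\Gamma$ may also be any ray from $0$ in $\mathbb C_+$. As $z\to\infty$ in $\Gamma$, the following hold.*

**(a)** *If $H_1=H_2$ a.e. on $[0,t]$, then $\Delta_t(z)=O(|z|)$.*

**(b)** *If $\Delta_t(z)=o(|z|)$, then $H_1=H_2$ a.e. on $[0,t]$.*

**(c)** *Suppose no interval $(s,t)$ is indivisible for $H_1$. Then $H_1=H_2$ a.e. on $[0,t]$ if and only if $\Delta_t(z)=O(|z|^N)$ for some $N$.*

Parts (a) and (b) are sharp. Let $H_j=\operatorname{diag}(1,0)$ on $[0,\ell_j]$ and $\operatorname{diag}(0,1)$ afterwards, so that $m_j=\ell_jz$. If $0<\ell_2<\ell_1$ and $0<t<\ell_1$, then $\Delta_t(in)\asymp n$, whether $t<\ell_2$ or $t>\ell_2$.

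Theorem 2 implies the uniqueness theorem of [LW], with the ray replaced by any thick set (§5.4). It also applies where the exponential scale gives no information. For instance, let $H_1=\operatorname{diag}(1_S,1-1_S)$, where $S$ and its complement meet every interval in positive measure. Then $\det H_1\equiv0$, yet (c) locates exactly the point where any other Hamiltonian departs from $H_1$.

For Schrödinger operators, Theorem 2 removes the assumption that the second function comes from a Schrödinger operator.

**Corollary 3.** *Let $m_1$ be the Weyl function of a scalar potential $q_1$, and let $m_2\in\mathcal N$ be arbitrary. Suppose $m_1-m_2=O(|z|^Ne^{-2a\operatorname{Im}\sqrt z})$ along one ray in $\mathbb C_+$, or along $i\mathbb N$. Then the Hamiltonian of $m_2$ begins with the canonical form of the Schrödinger equation with potential $q_1$ on $[0,a]$. Equivalently, $m_2(z)$ lies in the closed Weyl disk of $q_1|_{[0,a]}$ for every $z\in\mathbb C_+$.*

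**Sources of ideas.** Condition (2) is a condensation condition in the tradition of V. Bernstein and Levinson. Section 3 is related to the identity theorems of Hayman [Hay] and Lyubarskii–Seip [LS]. The truncation of the potentials in §4 comes from [GS2], and Lemma 5 is a uniform matrix version of an argument in [La, §3]. In Lemma 6 we divide by an outer function with the same boundary argument and then reflect, a device from Helson–Sarason [HS].

## 2. Classical tools

The function theory in (F1) and (F2) can be found in [RR].

**(F1)** A function $f\not\equiv0$ analytic in $\mathbb C_+$ has *bounded type* if it is a quotient of bounded analytic functions. Its *mean type* is $\tau(f)=\limsup_{y\to\infty}y^{-1}\log|f(iy)|$, and we put $\tau(0)=-\infty$. Mean type is additive over products, and it vanishes for Blaschke products and outer functions. One can write $f=e^{-i\tau(f)z}f_1/f_2$ with $|f_j|\le1$ and $\tau(f_j)=0$. If $|f|\le C$, then $|f(z)|\le Ce^{\tau(f)\operatorname{Im}z}$.

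The Smirnov class $N^+$ is the algebra of products of a bounded analytic function and an outer function. If $f\in N^+$ and $|f|\le1$ a.e. on $\mathbb R$, then $|f|\le1$ in $\mathbb C_+$.

**(F2)** If $\operatorname{Re}h>0$ in $\mathbb C_+$, then $h^{\pm1}$ are outer and $|h(z)|^{\pm1}\le C(1+|z|^2)/\operatorname{Im}z$. Moreover, for some $\beta\ge0$, we have $h(z)=-i\beta z+o(|z|)$ along every ray in $\mathbb C_+$.

**(F3)** (Beurling [Bg], Dahlberg [Da]; see also [KSV, Theorem 1.1].) If $u\ge0$ is superharmonic in $\mathbb C_+$ and $\inf u(k)/\operatorname{Im}k=0$, then for every $\eta>0$
$$\iint_{\{u(k)>\eta\operatorname{Im}k\}}\frac{dA(k)}{1+|k|^2}<\infty.$$
Indeed, this set is minimally thin at $\infty$, and the display is their integral test after the map $k\mapsto-1/k$.

**(F4)** (Krein; see [RR].) An entire function that is real on $\mathbb R$ and belongs to $N^+$ in $\mathbb C_+$ has exponential type zero.

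**(F5)** (Pólya; see [Bo, Ch. 10].) An entire function of exponential type zero that is bounded on $\mathbb Z$ is constant.

## 3. Thick sets determine the mean type

**Proposition 4.** *Let $K\subset\mathbb C_+$.*

**(a)** *Suppose $K$ is thick, $f$ has bounded type, and $f(k)=O(|k|^Ne^{-\alpha\operatorname{Im}k})$ as $k\to\infty$ in $K$. Then $\tau(f)\le-\alpha$.*

**(b)** *If $K$ is not thick, there is a Blaschke product $B$, whose zeros have no finite accumulation point, such that $\sup_{k\in K}|B(k)|e^{\alpha\operatorname{Im}k}<\infty$ for every $\alpha>0$.*

Tile $\{\operatorname{Im}k\ge1\}$ by the squares
$$Q=[j\ell,(j+1)\ell)\times[\ell,2\ell),\qquad \ell=\ell_Q=2^n,\quad n\ge0,\quad j\in\mathbb Z.$$
Let $k_Q$ be the center of $Q$, let $\omega_Q=\ell_Q/|k_Q|^2$, and let $Q^*$ be the open $\ell_Q/2$-neighborhood of $Q$. The sets $Q^*$ have bounded overlap. On $Q^*$, both $\operatorname{Im}k/|k|^2$ and $\operatorname{Im}k/(1+|k|^2)$ are comparable to $\omega_Q$.

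*Proof of (a).* Let $\Lambda\subset K$ satisfy (1) and (2), and put $N_Q=\#(\Lambda\cap Q)$. Divide $Q$ into 64 equal squares. Two points of $\Lambda$ in the same small square contribute at least $\log2$ to the sum in (2). Hence
$$N_Q\le C\ell_Q.\tag{3}$$
Combining (2) and (3) gives
$$\sum_{\mu\in(\Lambda\cap Q)\setminus\{\lambda\}}\log\frac{2\ell_Q}{|\lambda-\mu|}\le C\ell_Q\qquad(\lambda\in\Lambda\cap Q),\tag{4}$$
and all terms of this sum are positive.

Suppose that $\eta=\tau(f)+\alpha>0$. By (3), $\Lambda$ is locally finite. Take $f_1$ from (F1), and let $g$ be a small constant multiple of $f_1/(k+i)^N$. Then
$$|g|\le1,\qquad\tau(g)=0,\qquad|g(\lambda)|\le e^{-\eta\operatorname{Im}\lambda}\quad(\lambda\in\Lambda).$$
We show that $\sum N_Q\omega_Q<\infty$, which contradicts (1).

Let $u=-\log|g|$. Let $\kappa$ be the Harnack constant for $Q\subset Q^*$, which does not depend on $Q$. Let $\mathcal F$ be the family of squares on which $u(k)>\eta\operatorname{Im}k/(4\kappa)$ everywhere. By (3) and (F3),
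$$\sum_{Q\in\mathcal F}N_Q\omega_Q\le C\sum_{Q\in\mathcal F}\iint_Q\frac{dA}{1+|k|^2}<\infty.$$

Now fix $Q\notin\mathcal F$. Let $w_1,\dots,w_\nu$ be the zeros of $g$ in $Q^*$, with multiplicity, where $\nu=\nu_Q\ge0$. Write $g=bg_0$ with $b(k)=\prod_j(k-w_j)/(k-\bar w_j)$.

The function $u_0=-\log|g_0|$ is harmonic in $Q^*$ and satisfies $0\le u_0\le u$. At some point of $Q$ it is at most $\eta\ell/(2\kappa)$, so $u_0\le\eta\ell/2$ throughout $Q$. Therefore $|b|\le e^{-\eta\ell/2}$ on $\Lambda\cap Q$. Since $|k-\bar w_j|\le6\ell$ on $Q$, the polynomial $p(k)=\prod_j\frac{k-w_j}{2\ell}$ satisfies
$$|p(\lambda)|\le3^\nu e^{-\eta\ell/2}\qquad(\lambda\in\Lambda\cap Q).$$

Suppose $r$ is a positive integer with $r\nu<N_Q$. Choose $S\subset\Lambda\cap Q$ with $r\nu+1$ points. Comparing leading coefficients in Lagrange's interpolation formula for $p^r$ gives
$$1=\sum_{\lambda\in S}p(\lambda)^r\prod_{\mu\in S\setminus\{\lambda\}}\frac{2\ell}{\lambda-\mu}.$$
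By (3) and (4),
$$1\le N_Q3^{N_Q}e^{C\ell-r\eta\ell/2}\le e^{(C'-r\eta/2)\ell},$$
with $C'$ independent of $Q$ and $r$. Thus, for a fixed integer $r>2C'/\eta$, we must have $N_Q\le r\nu_Q$ for every $Q\notin\mathcal F$. The Blaschke condition for $g$ gives $\sum\nu_Q\omega_Q<\infty$, which finishes the proof. ∎

*Proof of (b).* Fix a square $Q$ that meets $K$, and put $\delta(k,w)=|k-w|/(2\ell)$. This is at most $2^{-1/2}$ for $k,w\in Q$. Call a finite set $S\subset K\cap Q$ *spread* if
$$\prod_{\mu\in S\setminus\{\lambda\}}\delta(\lambda,\mu)\ge\tfrac12e^{-\ell}\qquad\text{for all }\lambda\in S.$$
Singletons are spread, and spread subsets of $K\cap Q$ have bounded size. Let $S_Q$ be one of maximal size $n_Q$. We claim that there is an $n_Q$-point set $Z_Q\subset Q$ with
$$\prod_{w\in Z_Q}\delta(k,w)\le e^{-\ell}\qquad(k\in K\cap Q).\tag{5}$$

If $K\cap Q=S_Q$, take $Z_Q=S_Q$. Otherwise we use Fekete's argument. Among the $(n_Q+1)$-point subsets of $K\cap Q$, choose $T$ for which the product of all mutual distances exceeds half its supremum. The set $T$ is not spread, so the defining inequality fails at some $\lambda\in T$. Put $Z_Q=T\setminus\{\lambda\}$. For $k\in(K\cap Q)\setminus Z_Q$, comparing $Z_Q\cup\{k\}$ with $T$ gives
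$$\prod_{w\in Z_Q}\delta(k,w)\le2\prod_{w\in Z_Q}\delta(\lambda,w)<e^{-\ell}.$$
This proves (5).

Split the squares into four classes according to the parities of $n$ and $j$. Points $\lambda,\mu$ in different squares of one class satisfy $|\lambda-\mu|\ge\frac12\operatorname{Im}\lambda$. So, for the union of the sets $S_Q$ over one class, the sum in (2) is at most $\ell_Q+\log2\le2\operatorname{Im}\lambda$. Since $K$ is not thick, (1) fails for each of the four unions. Hence $\sum n_Q\omega_Q<\infty$.

Choose positive integers $r_Q$, tending to infinity as $k_Q\to\infty$, with $\sum r_Qn_Q\omega_Q<\infty$. Let $B$ be the Blaschke product with a zero of multiplicity $r_Q$ at each point of each $Z_Q$. Since $|k-\bar w|\ge2\ell_Q$ for $k,w\in Q$, (5) gives
$$|B(k)|\le e^{-r_Q\ell_Q}\le e^{-r_Q\operatorname{Im}k/2}\qquad(k\in K\cap Q).$$
On the finitely many squares with $r_Q<2\alpha$, and on $\{\operatorname{Im}k<1\}$, the bound $|B|\le1$ suffices. ∎

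By (3), a thick set $K$ must satisfy $\sum_{Q\cap K\ne\emptyset}\iint_Q|k|^{-2}dA=\infty$. For the last example in §1.2, this sum is at most $C+C\int_2^\infty dr/(r\log^2r)$. So that set is not thick.

## 4. Proof of Theorem 1

We need the direct estimate uniformly, including in tangential directions.

**Lemma 5.** *Suppose the potentials of $L$ and $\tilde L$ agree on $[0,a]$, and let $\delta>0$. For all large $z$ with $\operatorname{Im}\sqrt z\ge1$ and $\operatorname{dist}(z,(-\infty,0])\ge\delta$,*
$$\|M(z)-\tilde M(z)\|\le C|z|^7e^{-2a\operatorname{Im}\sqrt z}.$$
*If $L$ and $\tilde L$ are bounded below, the distance condition can be omitted.*

*Proof.* Let $k=\sqrt z$. Let $\Psi$ be the Weyl solution of $L$ with $\Psi(z,0)=I$, and let $\Phi$ be the solution with $\Phi(z,0)=0$, $\Phi'(z,0)=I$. The functions
$$M_+=\Psi'(\cdot,a)\Psi(\cdot,a)^{-1},\qquad M_-=-\Phi'(\cdot,a)\Phi(\cdot,a)^{-1},\qquad \mathcal G=-(M_++M_-)^{-1}$$
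are matrix Herglotz functions, and each satisfies $X(\bar z)=X(z)^*$. Here $M_+$ is the Weyl function of the Dirichlet problem on $[a,\infty)$, and $\mathcal G$ is the Green's matrix of $L$ at $(a,a)$.

A Herglotz function is $O(|z|^2)$ at a fixed positive distance from the support of its measure, because
$$\frac{1+\lambda z}{\lambda-z}=z+\frac{1+z^2}{\lambda-z}.$$
The condition $\operatorname{Im}k\ge1$ implies $\operatorname{dist}(z,[0,\infty))\ge1$. If $L$ is bounded below, then so are the supports of the measures of $M_+$ and $\mathcal G$. In both cases of the lemma we therefore have $M_+,\mathcal G=O(|z|^2)$.

Constancy of the Wronskians of $\Psi(z,\cdot)$ with $\Phi(\bar z,\cdot)^*$ and with $\tilde\Psi(\bar z,\cdot)^*$ gives
$$\Psi(z,a)=\mathcal G(z)\big(\Phi(\bar z,a)^*\big)^{-1},$$
$$M(z)-\tilde M(z)=\tilde\Psi(\bar z,a)^*\big(M_+(z)-\tilde M_+(z)\big)\Psi(z,a).$$
The Volterra equation gives $\Phi(z,a)=k^{-1}\sin(ka)I+O(|k|^{-2}e^{a\operatorname{Im}k})$. Also $|\sin ka|\ge\frac12(1-e^{-2a})e^{a\operatorname{Im}k}$ for $\operatorname{Im}k\ge1$. Hence $\Psi(z,a)=O(|z|^{5/2}e^{-a\operatorname{Im}k})$, and the same holds for $\tilde\Psi(\bar z,a)$. The lemma follows. ∎

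*Proof of (A).* Let $\tilde M_j$ be the Weyl function of $q_j1_{[0,a]}$, and put $D(k)=\tilde M_1(k^2)-\tilde M_2(k^2)$. By Lemma 5 and the hypothesis,
$$D(k)=O(|k|^{N'}e^{-2a\operatorname{Im}k})$$
on the thick set $\sqrt E\cap\{\operatorname{Im}k\ge1\}$, for some $N'$.

The Jost solutions $F_j$ of the truncated potentials are entire in $k$. They satisfy $F_j(k,0)=I+O(1/|k|)$ and $F_j'(k,0)=ikI+O(1)$ for $\operatorname{Im}k\ge0$. Since $\tilde M_j(k^2)=F_j'(k,0)F_j(k,0)^{-1}$, the function $D$ is meromorphic in $\mathbb C$. It has finitely many poles in $\overline{\mathbb C_+}$ and is bounded there for large $|k|$. So there is a scalar rational function $\varrho$ with $\varrho(\infty)=1$ such that $\varrho D$ is bounded and analytic in $\mathbb C_+$.

By Proposition 4(a), each entry of $\varrho D$ has mean type at most $-2a$. By (F1), $\|\varrho(k)D(k)\|\le Ce^{-2a\operatorname{Im}k}$ throughout $\mathbb C_+$. Theorem 0, applied to the truncated potentials, now gives $q_1=q_2$ a.e. on $[0,a]$. ∎

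For (B) we use the following case of the Gelfand–Levitan theorem [LG].

> Let $v$ be real and continuous on $[0,\infty)$, with $|v|\le\frac12$ and $v(k)=O(k^{-N})$ for all $N$. Let $d\rho=(1+v(\sqrt\lambda))\,d\lambda/(\pi\sqrt\lambda)$ on $(0,\infty)$. Then there are a real $q\in C^\infty[0,\infty)$ and $h\in\mathbb R$ such that Parseval's identity holds, with the measure $\rho$, for the solutions of $-y''+qy=\lambda y$, $y(0)=1$, $y'(0)=h$.

*Proof of (B).* Take $B$ from Proposition 4(b) with $K=\sqrt E$, and set
$$g(k)=\tfrac12B(k)\,\overline{B(-\bar k)}\,\exp\big(-(1-ik)^{1/2}\big),$$
using the principal branch. Then $g$ is analytic in $\mathbb C_+$ and continuous in $\overline{\mathbb C_+}$, where it decays faster than any power. Moreover,
$$|g|\le\tfrac12,\qquad g(-\bar k)=\overline{g(k)},\qquad\tau(g)=0.$$
Apply the Gelfand–Levitan theorem with $v=\operatorname{Re}g$. Cauchy's formula in $\mathbb C\setminus[0,\infty)$ gives
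$$\int\frac{d\rho(\lambda)}{\lambda-z}=\frac ik\big(1+g(k)\big),\qquad k=\sqrt z.\tag{6}$$

Since $\rho$ is carried by $[0,\infty)$, Parseval's identity shows that $-d^2/dx^2+q\ge0$ on $C_c^\infty(0,\infty)$. The equation is therefore limit point at $\infty$ [Har], its self-adjoint realizations are bounded below, and $\rho$ is the spectral measure for the condition $y'(0)=hy(0)$.

The Weyl function for that boundary condition is $1/(h-m)$. It has measure $\rho$ and tends to $0$ along $i\mathbb R_+$, so it equals (6). Thus $m=h+ik/(1+g)$. Since $m=ik+o(1)$ along non-real rays [GS2, Theorem 2.1], we get $h=0$ and
$$m(z)-ik=-\frac{ik\,g(k)}{1+g(k)}.$$
The right side is bounded by $C|B(k)|$, which gives the required estimate on $E$.

Suppose $q$ vanished on $[0,\varepsilon]$. Then Lemma 5 would give $g(k)=O(|k|^{13}e^{-2\varepsilon\operatorname{Im}k})$ on the ray $\arg k=\pi/4$. By Proposition 4(a), $\tau(g)\le-2\varepsilon$, contradicting $\tau(g)=0$. ∎

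## 5. Proof of Theorem 2

### 5.1. A minimum principle

**Lemma 6.** *Let $G\in N^+$ be bounded on bounded subsets of $\mathbb C_+$, with $\operatorname{Re}G\ge\frac12$ a.e. on $\mathbb R$. Suppose $G(z)=o(|z|)$ as $z\to\infty$ in $\Gamma$, where either*

1. *$\Gamma=i\mathbb N$; or*
2. *$\Gamma$ is a ray from $0$ in $\mathbb C_+$, and $\log|G(z)|\le C_\varepsilon(1+|z|)^{1/2+\varepsilon}$ in $\mathbb C_+$ for all $\varepsilon>0$.*

*Then $\operatorname{Re}G>0$ in $\mathbb C_+$.*

*Proof.* Let $\theta=\arg G\in(-\frac\pi2,\frac\pi2)$ on $\mathbb R$. Let $h$ be a zero-free analytic function in $\mathbb C_+$ whose argument is the Poisson integral of $\theta$. Then $\operatorname{Re}h>0$. By (F2), $P=G/h$ belongs to $N^+$, and its boundary values are positive a.e.

We first show that $P$ extends to an entire function. Fix $R>0$. On $I=[-2R,2R]$ the function $G$ is bounded and $\operatorname{Re}G\ge\frac12$, so $|\theta|\le\theta_0<\pi/2$ there. Factor $h=h_1h_2$ according to $\theta=\theta1_I+\theta1_{\mathbb R\setminus I}$. Then $h_2$ extends analytically and without zeros across $(-2R,2R)$, and $|\arg h_1|\le\theta_0$.

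Choose $p>1$ with $p\theta_0<\pi/2$. On $[-R,R]\times(0,1]$,
$$|P|^p\le C|h_1|^{-p}\le C'\operatorname{Re}(h_1^{-p}).$$
The right side is a positive harmonic function in $\mathbb C_+$. Hence
$$\sup_{0<y\le1}\int_{-R}^R|P(x+iy)|^p\,dx<\infty.$$
So $P(\cdot+iy)$ converges in $L^1(-R,R)$ to its real boundary values as $y\downarrow0$. By Morera's theorem, the formula $P(\bar z)=\overline{P(z)}$ continues $P$ analytically across $(-R,R)$. Since $R$ is arbitrary, $P$ is entire.

By (F2), $P(z)=o(|z|^2)$ on $\Gamma$, and by symmetry also on $\bar\Gamma$. So the entire function
$$P_0(z)=\frac{P(z)-P(0)-zP'(0)}{z^2}$$
tends to zero along $\Gamma\cup\bar\Gamma$.

In case 1, $P_0$ has exponential type zero by (F4). Applying (F5) to $P_0(iz)$ gives $P_0\equiv0$.

In case 2, (F2) gives
$$\log|P(z)|\le C_\varepsilon(1+|z|)^{1/2+\varepsilon}+\log^+\frac1{|\operatorname{Im}z|}.$$
Averaging the subharmonic function $\log|P|$ over unit disks shows that $P$ has order at most $1/2$. The rays $\Gamma$ and $\bar\Gamma$ cut the plane into two sectors of opening less than $2\pi$. The Phragmén–Lindelöf and Liouville theorems again give $P_0\equiv0$.

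Thus $P$ is affine and positive a.e. on $\mathbb R$, so it is a positive constant. Hence $\operatorname{Re}G=P\operatorname{Re}h>0$. ∎

### 5.2. Proof of (a) and (b)

We use these standard facts about transfer matrices [dB, Re].

- $W(t,z)$ is entire in $z$, real for real $z$, and has determinant $1$.
- For $\operatorname{Im}z\ge0$, the map $w\mapsto W(t,z)\star w$ sends $\overline{\mathbb C_+}\cup\{\infty\}$ into itself.
- $m_H=W(t,\cdot)\star m_{H(t+\cdot)}$.

Write $W=W_1(t,\cdot)$. The last fact and de Branges' bijection give
$$H_1=H_2\text{ a.e. on }[0,t]\iff m_2=W\star w\ \text{ for some }w\in\mathcal N.\tag{7}$$

We pass to the unit disk. Write $f^\#(z)=\overline{f(\bar z)}$, and define entire functions $c,d$ by
$$U=\frac1{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix},\qquad V=UWU^{-1}=\begin{pmatrix}d^\#&c^\#\\c&d\end{pmatrix}.$$
Then $dd^\#-cc^\#=1$. For $\operatorname{Im}z\ge0$, the map $\zeta\mapsto V\star\zeta$ sends the closed unit disk into itself. Therefore $|c|<|d|$ and $|c^\#|\le|d|$.

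Averaging $|d^\#\zeta+c^\#|^2\le|c\zeta+d|^2$ over $|\zeta|=1$ gives $|d^\#|^2+|c^\#|^2\le|c|^2+|d|^2$. Since $U$ is unitary and $\det W=1$, it follows that
$$\max(1,|d|)\le\|W\|\le2|d|\qquad(\operatorname{Im}z\ge0).\tag{8}$$
So $1/d$ is bounded in $\mathbb C_+$, and it is analytic and zero-free on $\overline{\mathbb C_+}$. Its inner factor is therefore $e^{i\gamma z}$ for some $\gamma\ge0$. Thus $d=e^{-i\gamma z}d_0$ with $d_0$ outer.

Put $\chi=c/d$ and, for $j=1,2$,
$$F_j=d\,(ds_j-c^\#),\qquad G_j=d\,(d^\#-cs_j).$$
These functions are analytic in $\mathbb C_+$ and bounded by $2|d|^2$. They satisfy
$$G_j=1-\chi F_j,\qquad V^{-1}\star s_j=\frac{F_j}{G_j},\qquad \tfrac14\Delta_t\le|F_2-F_1|\le\Delta_t.\tag{9}$$
Almost everywhere on $\mathbb R$ we have $|G_j|^2-|F_j|^2=|d|^2(1-|s_j|^2)\ge0$, and hence $|1-G_j|\le|F_j|\le|G_j|$. So
$$|F_j|\le|G_j|\quad\text{and}\quad\operatorname{Re}G_j\ge\tfrac12\qquad\text{a.e. on }\mathbb R.\tag{10}$$

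By (7), $H_j=H_1$ a.e. on $[0,t]$ if and only if $\sigma_j=F_j/G_j$ is analytic and bounded by $1$ in $\mathbb C_+$. When this holds, $G_j=1/(1+\chi\sigma_j)$ has positive real part, so $|F_j|\le|G_j|=O(|z|)$ on $\Gamma$ by (F2). This always applies to $j=1$. If it also applies to $j=2$, then (9) proves (a).

Now assume $\Delta_t=o(|z|)$ on $\Gamma$. Then $F_2=O(|z|)$ on the thick set $\Gamma$, so $\tau(F_2)\le0$ by Proposition 4(a). In the factorization
$$F_2=d_0^2\,e^{-2i\gamma z}\,(s_2-c^\#/d),$$
the last factor is bounded and has mean type at most $-2\gamma$. By (F1), its product with $e^{-2i\gamma z}$ is bounded. Hence $F_2\in N^+$, and $G_2=1-\chi F_2\in N^+$.

By (F2), $G_1=-i\beta z+o(|z|)$ on $\Gamma$ for some $\beta\ge0$. By (9), $|G_2-G_1|\le\Delta_t=o(|z|)$ on $\Gamma$. Together with (10), this shows that $G=G_2+i\beta z$ satisfies the hypotheses of Lemma 6. In the ray case, the growth condition follows from $|G_2|\le2\|W\|^2$. We conclude that
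$$\operatorname{Re}G_2=\operatorname{Re}G+\beta\operatorname{Im}z>0\qquad\text{in }\mathbb C_+.$$
So $G_2$ is outer and $\sigma_2=F_2/G_2\in N^+$. By (10) and (F1), $|\sigma_2|\le1$ in $\mathbb C_+$. This proves (b). ∎

### 5.3. Proof of (c)

Necessity follows from (a). For sufficiency, we first show that every transfer matrix $W$ satisfies
$$\max_{|\zeta|\le|z|}\log\|W(\zeta)\|\le C\log\big(2\|W(z)\|\big)\qquad(z\in\Gamma).\tag{11}$$
The function $\log\|W\|$ is subharmonic, nonnegative and invariant under conjugation. By (8), it is majorized in $\mathbb C_+$ by the nonnegative harmonic function $u=\log|2d|$. With $R=|z|$, the left side of (11) is therefore at most
$$\frac2{\pi R^2}\iint_{\{|\zeta|<2R\}\cap\mathbb C_+}u\,dA\le Cu(iR)\le C'u(z).$$
The two inequalities follow from the Poisson representation of $u$ and from Harnack's inequality. Now (8) gives (11).

Fix $0<s<t$. Write $W_1(t,\cdot)=W_1(s,\cdot)\hat W$, where $\hat W$ is the transfer matrix of $H_1$ over $[s,t]$. A transfer matrix is a polynomial in $z$ only if its interval is a finite union of indivisible intervals [dB, Re]. By assumption, then, $\hat W$ is not a polynomial. By (11), $\|\hat W(z)\|$ grows faster than every power of $|z|$ on $\Gamma$.

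Denote the entries of the three conjugated matrices by a subscript $t$, a subscript $s$, and a hat. Matrix multiplication gives
$$d_t=d_s\,\hat d\,\Big(1+\frac{c_s}{d_s}\,\frac{\hat c^\#}{\hat d}\Big).$$
The last factor has positive real part. So (F2) and (8) give
$$\|W_1(s,z)\|\le C|z|\,\frac{\|W_1(t,z)\|}{\|\hat W(z)\|}\qquad(z\in\Gamma,\ |z|\ge1).\tag{12}$$
If $\Delta_t=O(|z|^N)$ on $\Gamma$, then (12) shows that $\Delta_s\to0$ on $\Gamma$. In the ray case, (11) and (12) also show that $W_1(s,\cdot)$ has order at most $1/2$. By (b), $H_1=H_2$ a.e. on $[0,s]$. Let $s\uparrow t$. ∎

### 5.4. Consequences

*Proof of Corollary 3.* Let $Y(x,z)$ solve
$$Y'=\begin{pmatrix}0&q_1-z\\1&0\end{pmatrix}Y,\qquad Y(0,z)=I,$$
so that $Y$ propagates the vector $(\psi',\psi)^T$ of a solution $\psi$. Let $(\varphi_0,\theta_0)$ be the second row of $Y(x,0)$. Differentiation shows that $W(x,z)=Y(x,z)^{-1}Y(x,0)$ satisfies
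$$\partial_xW\,J=zW\xi\xi^T,\qquad\xi=(\theta_0,-\varphi_0)^T.$$
In the variable $t=\int_0^x|\xi|^2$ this is a trace-normed canonical system. It has no indivisible intervals, because $\theta_0$ and $\varphi_0$ have nonzero Wronskian.

We have $Y(a,\cdot)\star m_1\in\mathcal N$ and $Y(a,0)\in SL(2,\mathbb R)$. So $m_1\in W(a,\cdot)\star\mathcal N$, and the Hamiltonian of $m_1$ begins with this system.

For $|z|\ge1$ we have $\|W(a,z)\|\le C|z|^{1/2}e^{a\operatorname{Im}\sqrt z}$. Hence $W(a,\cdot)$ has order at most $1/2$, and $\Delta_t$ is polynomially bounded on $\Gamma$ for $t=\int_0^a|\xi|^2$. Theorem 2(c) gives the first assertion. By (7), that assertion is equivalent to $Y(a,\cdot)\star m_2\in\mathcal N$, which is the statement about Weyl disks. ∎

*The Langer–Woracek theorem on thick sets.* Suppose that, for each $\varepsilon>0$, the Weyl functions of two Hamiltonians satisfy $m_1-m_2=O(e^{-2(a-\varepsilon)\operatorname{Im}z})$ on a thick subset of the $z$-plane. Proposition 4(a) and (F1) give $|s_1-s_2|\le2e^{-2a\operatorname{Im}z}$ in $\mathbb C_+$.

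By the Krein–de Branges formula [dB, Re], $W_1(t,\cdot)$ has exponential type $\int_0^t\sqrt{\det H_1}$. Whenever this integral is less than $a$, we get $\Delta_t(in)\to0$, and Theorem 2(b) gives $H_1=H_2$ a.e. on $[0,t]$.
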